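\documentclass[aps,prd,12pt,preprint,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Dynamical Born--Infeld black holes in bumblebee gravity:\\ the general spherical solution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We integrate the equations of bumblebee gravity with a Lagrange multiplier and a minimally coupled Born--Infeld field, assuming spherical symmetry but no time independence. The solution is explicit up to one quadrature and contains two free functions. It allows a spacelike, null or timelike norm $s$, any curvature coupling with $1+\xi s\neq0$, dyonic charges and a cosmological constant, and it extends to other nonlinear electrodynamics. We prove that it is the general solution wherever the areal radius varies along the vector. For $s\geq0$, this includes every untrapped region. A necessary and sufficient condition for staticity replaces Birkhoff's theorem and classifies the static black holes. At $\xi=\kappa/2$, the known static metrics support vector hair with an arbitrary time profile. The mass obeys an exact balance law that is not integrable. For a spacelike norm, we use it to construct solutions, smooth at all positive radii, in which a static black hole loses any prescribed amount of mass at fixed electromagnetic charges. For $\xi\leq\kappa/2$, the final state can be a naked singularity.
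\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A vector field with a nonzero vacuum value is the simplest source of spontaneous Lorentz violation in a generally covariant theory \cite{KS1989,K2004,BK2005}. In bumblebee gravity this vector also couples to the Ricci tensor, with strength $\xi$, and therefore deforms black hole geometries. Most predictions of the model are computed on exact spherical backgrounds. It is thus important to know which of these backgrounds exist and whether their parameters can change in time.

In vacuum, Casana et al.\ found a conical deformation of the Schwarzschild metric \cite{Casana2018}, to which Maluf and Neves added a cosmological constant \cite{MalufNeves2021}. Vectors with temporal and radial components were studied in Refs.~\cite{XuLiangShao2023,LiuWu2026}, and Zhu and Li classified the static vacua at the minimum of a smooth potential \cite{ZhuLi2026}. When the bumblebee one form is closed, solutions can also be generated from those of general relativity \cite{PoulisSoares2022,Ovcharenko2026}.

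Charged solutions were obtained by tuning direct interactions between the vector and a Maxwell field \cite{LiuGuo2025,Ovcharenko2026} or a nonlinear electromagnetic field \cite{LiLu2026}. Ara\'ujo Filho, Siquieri, Heidari, Bezerra and Santos showed that minimal coupling suffices if the norm is enforced by an independent multiplier \cite{Source}. They constructed electric Born--Infeld black holes with a spacelike norm, assuming static fields and a constant product $g_{tt}g_{rr}$. Their solutions have a nonzero bumblebee field strength only at $\xi=\kappa/2$, where $\kappa=8\pi G$. Subsequent work has included a Chern--Simons interaction \cite{Dyonic2026} and terms quadratic in the curvature \cite{Quadratic2026}, again for static fields.

Several ideas that we use originate in Einstein--aether theory, whose sector $c_1+c_2+c_3=c_4=0$ is the timelike version of the multiplier model. At $\xi=0$, Jacobson and Mattingly identified this model with a sector of Einstein--Maxwell theory coupled to charged dust \cite{JM2001}. Ori had solved the spherical charged dust problem by taking the areal radius and a label of the flow lines as coordinates \cite{Ori1990}, and we adopt the same kind of chart. Disformal redefinitions of the metric relate different aether couplings \cite{BV2003,Foster2005}. Static black holes with $c_1+c_2+c_3=0$ are known, with and without a Maxwell charge \cite{BBM2012,DWW2015}, as are particular time dependent aether solutions \cite{OMW2021}. To our knowledge, the time dependent problem with a spacelike or null norm, a nonzero field strength and a Ricci coupling has not been solved.

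In this work, we solve the spherical problem for the theory of Ref.~\cite{Source} without an ansatz for the metric or the vector. We treat the three causal types of the norm together and include a magnetic charge and a cosmological constant. The general solution is given by Eqs.~\eqref{eq:metric}--\eqref{eq:Z}. In Sec.~\ref{sec:static}, we determine exactly when it is static, recover the black holes of Ref.~\cite{Source} as special cases, and extend the generic part of the classification of Ref.~\cite{ZhuLi2026} to time dependent fields. In Sec.~\ref{sec:horizons}, we show that the vector alone can change the mass of these black holes and remove their horizons.

\section{Bumblebee gravity coupled to nonlinear electrodynamics}
\label{sec:theory}

With signature $(-,+,+,+)$, we consider
\begin{equation}
S=\int\dd^4x\sqrt{-g}\left[\frac{R-2\Lambda+\xi B^\mu B^\nu R_{\mu\nu}}{2\kappa}-\frac14H_{\mu\nu}H^{\mu\nu}-\frac\lambda2\left(B_\mu B^\mu-s\right)+\mathcal L(\mathcal I,\mathcal G)\right],
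\label{eq:action}
\end{equation}
where $H=\dd B$, $F=\dd A$, $\mathcal I=F_{\mu\nu}F^{\mu\nu}$ and $\mathcal G=F_{\mu\nu}\widetilde F^{\mu\nu}$. The constant $s$ is any real number. When $s=0$, we require $B_\mu\neq0$. Our main example is Born--Infeld electrodynamics \cite{BornInfeld1934},
\begin{equation}
\mathcal L=\beta^2\left(1-\sqrt{1+\frac{\mathcal I}{2\beta^2}-\frac{\mathcal G^2}{16\beta^4}}\right).
\label{eq:BI}
\end{equation}
Reference~\cite{Source} treats its electric sector with $s=b^2>0$ and $\Lambda=0$. We define
\begin{equation}
q_0=1+\xi s,\qquad \gamma=1+\frac{\kappa s}{2},
\end{equation}
and assume $q_0\neq0$ throughout.

The multiplier and vector equations are
\begin{equation}
B_\mu B^\mu=s,\qquad \nabla_\mu H^{\mu\nu}+\frac\xi\kappa B^\mu R_\mu{}^\nu=\lambda B^\nu .
\label{eq:vector}
\end{equation}
Since $B_\mu\neq0$, the first of these is a regular algebraic constraint. The full equations therefore hold for some $\lambda$ if and only if the fields satisfy the constraint and the action is stationary under all variations that preserve it. The second equation then determines $\lambda$ uniquely. We use this form of the variational problem. It is specific to the multiplier model: the minimum of a smooth potential imposes the further condition $\lambda=0$, which we examine in Sec.~\ref{subsec:smooth}.

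\section{General spherically symmetric solution}
\label{sec:solution}

\subsection{Spherical reduction and electromagnetic field}

Locally, any smooth spherically symmetric configuration has the form
\begin{equation}
\dd s^2=h_{ab}\,\dd x^a\dd x^b+r^2\dd\Omega^2,\qquad B=B_a\,\dd x^a,\qquad F=-\mathcal E\,\varepsilon+P\,\varepsilon_\Omega .
\end{equation}
Here $h$ is a Lorentzian metric in two dimensions, with volume form $\varepsilon$ and connection $D$, and $\varepsilon_\Omega$ is the area form of the unit sphere. All functions may depend on both coordinates $x^a$. The Euler--Lagrange tensors of such a configuration are rotationally invariant. Consequently, they vanish if the action is stationary under invariant variations \cite{Palais1979}.

The Bianchi identity makes $P$ constant. Regarding $\mathcal L$ as a function of $\mathcal E$ and of the magnetic field $P/r^2$, the remaining electromagnetic equation integrates to
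\begin{equation}
r^2\frac{\partial\mathcal L}{\partial\mathcal E}=Q=\text{const}.
\label{eq:gauss}
\end{equation}
We work on a branch with $\partial^2\mathcal L/\partial\mathcal E^2\neq0$, so that $\mathcal E$ depends only on $r$. The same is then true of the energy density $\rho$, the transverse pressure $p_\perp$ and a primitive $\mathcal J$, given by
\begin{equation}
r^2\rho=Q\mathcal E-r^2\mathcal L,\qquad p_\perp=-\frac1{2r}\frac{\dd(r^2\rho)}{\dd r},\qquad \frac{\dd\mathcal J}{\dd r}=-r^2\rho .
\end{equation}
A metric variation at fixed $F$ leaves $\mathcal E\varepsilon$ unchanged, and $Q\mathcal E-r^2\mathcal L$ is stationary in $\mathcal E$ by Eq.~\eqref{eq:gauss}. Hence $\delta(r^2\mathcal L\,\varepsilon)=-\delta[r^2\rho(r)\,\varepsilon]$. The electromagnetic field and the cosmological constant thus enter the other equations only through
\begin{equation}
W(r)=1-\Lambda r^2-\kappa r^2\rho(r).
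\end{equation}

For the Lagrangian \eqref{eq:BI}, the radicand factorizes as $(1-\mathcal E^2/\beta^2)[1+P^2/(\beta^2r^4)]$, and Eq.~\eqref{eq:gauss} has a unique solution. With $z=(Q^2+P^2)/(\beta^2r^4)$, one obtains the standard expressions
\begin{equation}
\begin{gathered}
\mathcal E=\frac{Q}{r^2\sqrt{1+z}},\qquad \rho=\beta^2\left(\sqrt{1+z}-1\right),\\
\mathcal J=\int_r^\infty x^2\rho(x)\,\dd x=\frac{\beta^2r^3}{3}\left[1-\sqrt{1+z}+2z\,{}_2F_1\!\left(\tfrac14,\tfrac12;\tfrac54;-z\right)\right]\geq0 .
\end{gathered}
\label{eq:J}
\end{equation}

\subsection{Equations in a frame adapted to the vector}

Let $e_1=B^a\partial_a$, and let $e_2$ be a null vector with $h(e_1,e_2)=1$. Such a vector exists and is unique up to a discrete choice. In the dual coframe,
\begin{equation}
h=s(\vartheta^1)^2+2\vartheta^1\vartheta^2,\qquad B=s\vartheta^1+\vartheta^2,\qquad \varepsilon=\vartheta^1\wedge\vartheta^2 .
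\label{eq:frame}
\end{equation}
Conversely, every coframe defines by these formulas a pair $(h,B)$ with norm $s$. The variations that preserve the constraint are therefore the free variations of $\vartheta^1$, $\vartheta^2$ and $r$.

We write
\begin{equation}
\dd\vartheta^i=\alpha_i\,\varepsilon,\qquad \eta=s\alpha_1+\alpha_2,\qquad \dd r=V\vartheta^1+w\,\vartheta^2,
\end{equation}
so that $[e_1,e_2]=-\alpha_1e_1-\alpha_2e_2$, $H=\eta\,\varepsilon$ and $V=B^\mu\partial_\mu r$. We also introduce
\begin{equation}
U=V-sw,\qquad Y=w+\xi V,\qquad f=(Dr)^2=2Vw-sw^2,\qquad \Phi=f+\xi V^2 .
\end{equation}
These definitions imply
\begin{gather}
U+sY=q_0V,\qquad Y-\xi U=q_0w,\qquad \Phi=VY+wU,\qquad \dd\Phi=2(V\dd Y+w\,\dd U),
\label{eq:alg1}\\
f=w(V+U),\qquad V^2=U^2+sf,\qquad q_0f=\Phi-\xi U^2 .
\label{eq:alg2}
\end{gather}

The frame components of $h$ are constant. Metric compatibility and vanishing torsion then give
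\begin{equation}
De_1=\omega\,(se_2-e_1),\qquad De_2=\omega\,e_2,\qquad \omega=-\eta\,\vartheta^1-\alpha_1\vartheta^2,\qquad R_h\,\varepsilon=-2\,\dd\omega ,
\label{eq:connection}
\end{equation}
where $R_h$ is the scalar curvature of $h$. Denoting equality up to a divergence by $\simeq$, the Einstein term becomes
\begin{equation}
r^2R\simeq r^2R_h+2f+2\simeq4r(\eta w-\alpha_1V)+2f+2 .
\end{equation}
The tensor $\nabla_\mu B^\nu$ has two diagonal blocks. The block $De_1$ has rank at most one and trace $\alpha_2$, and the angular block is $V/r$ times the identity. Thus,
\begin{equation}
r^2B^\mu B^\nu R_{\mu\nu}\simeq r^2\left[(\nabla_\mu B^\mu)^2-\nabla_\mu B^\nu\nabla_\nu B^\mu\right]=4rV\alpha_2+2V^2 .
\end{equation}
Together with $H_{\mu\nu}H^{\mu\nu}=-2\eta^2$, these expressions reduce the action to $(2\pi/\kappa)\int L\,\varepsilon$, where
\begin{equation}
L=4r\left(Y\alpha_2-U\alpha_1\right)+2\Phi+\kappa r^2\eta^2+2W(r).
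\label{eq:L}
\end{equation}

Before varying, we define three scalars $C$, $E$ and $\mu$ by
\begin{equation}
\eta=-\frac{C}{r^2},\qquad U=E+\frac Cr,\qquad \Phi=1-\frac{2\mu}{r}+\frac{\kappa C^2}{2r^2}+\frac{\kappa\mathcal J}{r}-\frac{\Lambda r^2}{3}.
\label{eq:ECmu}
\end{equation}
At this stage they are arbitrary functions of both coordinates. The derivatives of $L(r,\alpha_i,V,w)$ are
\begin{equation}
\begin{aligned}
\pi_1&=\frac{\partial L}{\partial\alpha_1}=-4rU-2\kappa sC=-4(rE+\gamma C), &\quad \pi_2&=\frac{\partial L}{\partial\alpha_2}=4rY-2\kappa C,\\
p_1&=\frac{\partial L}{\partial V}=4r(\xi\alpha_2-\alpha_1)+4Y, & p_2&=\frac{\partial L}{\partial w}=4r\eta+4U=4E,
\end{aligned}
\end{equation}
and we set $K=L-\pi_i\alpha_i=2\Phi+2W-\kappa C^2/r^2$.

Under $\delta\vartheta^j=\phi^j{}_i\vartheta^i$ at fixed $r$, one has $\delta\varepsilon=\phi^i{}_i\,\varepsilon$, $\delta(e_ir)=-\phi^j{}_i\,e_jr$ and $\delta\alpha_j\,\varepsilon=\dd\,\delta\vartheta^j-\alpha_j\delta\varepsilon$. One integration by parts gives $\delta(L\varepsilon)\simeq(\mathcal R_{2j}\phi^j{}_1-\mathcal R_{1j}\phi^j{}_2)\,\varepsilon$, with the residuals
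\begin{equation}
\begin{aligned}
\mathcal R_{11}&=e_1\pi_1+p_2V, &\qquad \mathcal R_{12}&=e_1\pi_2+p_2w-K,\\
\mathcal R_{21}&=e_2\pi_1-p_1V+K, & \mathcal R_{22}&=e_2\pi_2-p_1w .
\end{aligned}
\label{eq:residuals}
\end{equation}
When these vanish, diffeomorphism invariance of the reduced action implies $(\delta S/\delta r)\,\dd r=0$. Wherever $\dd r\neq0$, the four equations $\mathcal R_{ij}=0$ are therefore equivalent to the complete metric and vector equations.

\subsection{First integrals}

The system is solved by the following identities, which hold off shell:
\begin{align}
\xi\mathcal R_{11}+\mathcal R_{12}+\mathcal R_{21}-s\mathcal R_{22}&=-2\kappa q_0\,e_1C,
\label{eq:I1}\\
\mathcal R_{11}&=-4\left(r\,e_1E+\gamma\,e_1C\right),
\label{eq:I2}\\
V\mathcal R_{i2}-w\mathcal R_{i1}&=-4\left(e_i\mu+\tfrac\kappa2E\,e_iC\right),\qquad i=1,2,
\label{eq:I3}\\
s\mathcal R_{21}+s\mathcal R_{12}-\mathcal R_{11}&=-4s\left(r\,e_2E+\gamma\,e_2C\right)-4q_0r\left(V\alpha_2-e_1V\right).
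\label{eq:I4}
\end{align}
To prove them, we first use Eq.~\eqref{eq:alg1} to obtain
\begin{equation}
\begin{aligned}
\pi_2+\xi\pi_1&=q_0(4rw-2\kappa C), &\qquad p_2Y-p_1U&=4q_0r(\alpha_1V+\alpha_2w),\\
\pi_1-s\pi_2&=-4q_0rV, & sp_1&=4q_0(r\alpha_2+V)-4E .
\end{aligned}
\label{eq:aux}
\end{equation}

The left side of Eq.~\eqref{eq:I1} is $e_1(\pi_2+\xi\pi_1)+e_2(\pi_1-s\pi_2)+p_2Y-p_1U$. Since
\begin{equation}
e_1(rw)-e_2(rV)=r\,[e_1,e_2]r=-r(\alpha_1V+\alpha_2w),
\end{equation}
only the derivative of $C$ survives. Equation~\eqref{eq:I2} follows directly from $\pi_1=-4(rE+\gamma C)$ and $p_2=4E$.

The left side of Eq.~\eqref{eq:I3} is the value on $e_i$ of the one form
\begin{equation}
\begin{aligned}
V\dd\pi_2-w\,\dd\pi_1-K\dd r&=(4\Phi-K)\,\dd r+2r\,\dd\Phi-2\kappa U\dd C\\
&=2\,\dd(r\Phi)-2W\dd r+\frac{\kappa C^2}{r^2}\dd r-2\kappa U\dd C=-4\,\dd\mu-2\kappa E\,\dd C ,
\end{aligned}
\end{equation}
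where the last step uses Eq.~\eqref{eq:ECmu}. Finally, the left side of Eq.~\eqref{eq:I4} equals $s\,e_2\pi_1-sp_1V+4q_0e_1(rV)-4EU$. After Eq.~\eqref{eq:aux} is inserted, the terms in $V^2$ cancel and the undifferentiated $E$ multiplies $V-sw-U=0$. The remainder is the stated right side.

On a solution, Eq.~\eqref{eq:I1} gives $e_1C=0$, and Eq.~\eqref{eq:I2} then gives $e_1E=0$. Equation~\eqref{eq:I3} becomes
\begin{equation}
\dd\mu=-\frac\kappa2E\,\dd C .
\label{eq:mu}
\end{equation}
In particular, $E$, $C$ and $\mu$ are constant along each integral curve of $B^\mu$. They may differ from one curve to the next.

\subsection{Line element and accompanying fields}

Suppose that $V\neq0$, and let $y$ label the integral curves. Then $(y,r)$ is a local chart, and $\vartheta^2=VZ\,\dd y$ for some function $Z\neq0$. It follows that
\begin{equation}
\vartheta^1=\frac{\dd r}{V}-wZ\,\dd y,\qquad e_1=V\partial_r,\qquad e_2=w\,\partial_r+\frac{\partial_y}{VZ},\qquad \varepsilon=Z\,\dd r\wedge\dd y .
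\label{eq:chart}
\end{equation}
Here $\alpha_2=\partial_r(VZ)/Z$, so that $V\alpha_2-e_1V=V^2\partial_rZ/Z$. With a prime denoting $\dd/\dd y$, the right side of Eq.~\eqref{eq:I4} vanishes precisely when
\begin{equation}
\partial_rZ=-\frac{s}{q_0V^3}\left(E'+\frac{\gamma C'}{r}\right).
\label{eq:dZ}
\end{equation}
The functions $f$ and $V$ are fixed algebraically by Eqs.~\eqref{eq:alg2} and \eqref{eq:ECmu}.

Let $M=\mu+\xi EC$. Substituting the coframe into Eq.~\eqref{eq:frame}, we reach our main result. \emph{Near any point with $B^\mu\partial_\mu r\neq0$, every spherically symmetric solution has the form}
\begin{gather}
\dd s^2=-fZ^2\dd y^2+\frac{2UZ}{V}\,\dd y\,\dd r+\frac{s}{V^2}\,\dd r^2+r^2\dd\Omega^2,
\label{eq:metric}\\
B=UZ\,\dd y+\frac sV\,\dd r,\qquad F=\mathcal E(r)Z\,\dd y\wedge\dd r+P\,\varepsilon_\Omega ,
\label{eq:fields}
\end{gather}
\emph{where $U=E(y)+C(y)/r$, $V=\pm\sqrt{U^2+sf}$ (with $V=U$ if $s=0$), and}
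\begin{gather}
f=\frac1{q_0}\left[1-\xi E^2-\frac{2M}{r}+\frac{(\kappa-2\xi)C^2}{2r^2}+\frac{\kappa\mathcal J(r)}{r}-\frac{\Lambda r^2}{3}\right],
\label{eq:f}\\
M'=\xi\,CE'+\left(\xi-\frac\kappa2\right)EC',
\label{eq:balance}\\
Z=Z_0(y)-\frac{s}{q_0}\int_{r_0}^r\left(E'+\frac{\gamma C'}{x}\right)\frac{\dd x}{V(y,x)^3}.
\label{eq:Z}
\end{gather}
\emph{Conversely, any smooth functions $E(y)$, $C(y)$ and $Z_0(y)$ give a solution wherever $V^2>0$ and $Z\neq0$.} The converse is proved in the next subsection. The reference radius $r_0$ is arbitrary, and a relabeling of $y$ removes one function. Two free functions remain, together with $Q$, $P$ and the initial value of $M$.

The determinant of $h$ is $-Z^2$, so both the metric and the vector are regular in this chart at a horizon $f=0$. The condition $V\neq0$ is automatic in the untrapped region $f>0$ when $s\geq0$. This follows from $V^2=U^2+sf$ for $s>0$, and from $f=2Vw$ for $s=0$.

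\subsection{Field equations and multiplier}

Differentiating Eq.~\eqref{eq:f} and using Eq.~\eqref{eq:balance}, we find
\begin{equation}
q_0\,\partial_yf=U\left[\frac{(\kappa-2\xi)C'}{r}-2\xi E'\right],\qquad q_0\,\partial_y(V^2)=2U\left(E'+\frac{\gamma C'}{r}\right).
\label{eq:dy}
\end{equation}
Given the free functions, define the coframe as in Eq.~\eqref{eq:chart}, with $w=(V-U)/s$ for $s\neq0$ and $w=f/(2U)$ for $s=0$. Then $V-sw=U$ and $(Dr)^2=f$. Moreover, Eqs.~\eqref{eq:dZ} and \eqref{eq:dy} give
\begin{equation}
\dd B=\left[-\frac{CZ}{r^2}+U\partial_rZ+\frac{s\,\partial_y(V^2)}{2V^3}\right]\dd r\wedge\dd y=-\frac{C}{r^2}\,\varepsilon .
\end{equation}
The scalars defined in Eq.~\eqref{eq:ECmu} therefore coincide with the prescribed $C$, $E$ and $M-\xi EC$, and the right sides of Eqs.~\eqref{eq:I1}--\eqref{eq:I4} vanish.

Equation~\eqref{eq:I2} now gives $\mathcal R_{11}=0$, and Eq.~\eqref{eq:I3} with $i=1$ gives $\mathcal R_{12}=0$. Next, $\mathcal R_{21}=0$ follows from Eq.~\eqref{eq:I4} if $s\neq0$, and from Eq.~\eqref{eq:I1} if $s=0$. Equation~\eqref{eq:I3} with $i=2$ then gives $\mathcal R_{22}=0$. This proves the converse.

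To obtain the multiplier, we contract the vector equation with $e_2$. The required terms are
\begin{equation}
\nabla_\mu H^{\mu\nu}=-\frac{C'}{r^2VZ}B^\nu,\qquad R_{\mu\nu}e_1^\mu e_2^\nu=\frac{R_h}{2}-\frac2r\left(e_1w+\eta w\right).
\end{equation}
Take first $s\neq0$. From $e_1U=\eta V$ and $e_1V=\eta U+s\,\partial_rf/2$, we obtain $e_1w+\eta w=\partial_rf/2$. Writing $s\omega=\alpha_2\vartheta^2-\eta B$ in Eq.~\eqref{eq:connection}, and using Eq.~\eqref{eq:dZ}, we also have
\begin{equation}
\frac s2R_h=(e_1-se_2)\eta+\eta^2-\frac{e_1e_1(VZ)}{VZ},\qquad \frac{e_1e_1(VZ)}{VZ}=\frac12\partial_r^2(V^2)+\frac{s\gamma C'}{q_0r^2VZ}.
\end{equation}
Since $(e_1-se_2)\eta+\eta^2=\frac12\partial_r^2(U^2)+sC'/(r^2VZ)$, it follows that
\begin{equation}
R_h=-\partial_r^2f-\frac{s(\kappa-2\xi)C'}{q_0r^2VZ}.
\end{equation}
Collecting these terms gives
\begin{equation}
\lambda=\frac{\xi}{q_0}\left(\frac\Lambda\kappa-p_\perp\right)-\frac{\zeta C^2}{r^4}-\frac{(1+s\zeta)\,C'}{r^2VZ},\qquad \zeta=\frac{\xi(\kappa-2\xi)}{2\kappa q_0}.
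\label{eq:lambda}
\end{equation}
At fixed free functions, the fields depend smoothly on $s$ near $s=0$ on the branch $V\to U\neq0$. Equation~\eqref{eq:lambda} thus holds for the null norm as well. For $C=\Lambda=0$, it reduces to the relation $\lambda=-\xi p_\perp/q_0$ found in Ref.~\cite{Source}.

\subsection{Limits and comparison with earlier geometries}

For a null norm, $Z$ depends only on $y$ and can be set to one. The solution is then free of quadratures:
\begin{equation}
\dd s^2=-f\,\dd y^2+2\,\dd y\,\dd r+r^2\dd\Omega^2,\qquad B=\left[E(y)+\frac{C(y)}{r}\right]\dd y .
\end{equation}
At $\xi=\Lambda=\mathcal J=0$, this is the Bonnor--Vaidya metric \cite{BonnorVaidya1970}.

For $q_0>0$, the fields $\tilde g_{\mu\nu}=g_{\mu\nu}-\xi B_\mu B_\nu/q_0$ and $\tilde B=B/\sqrt{q_0}$ take the form of our metric and vector at $\xi=0$, with $(f,V,Z)$ replaced by $(\Phi,\sqrt{q_0}\,V,Z/\sqrt{q_0})$. The timelike solutions without electromagnetic charges are thus disformal images of charged dust spacetimes, as one expects from Refs.~\cite{JM2001,Ori1990,Foster2005}. This gives a check on the calculation. The uncharged solutions with $C=0$ have a closed vector and belong to the class generated in Refs.~\cite{PoulisSoares2022,Ovcharenko2026}. That construction does not reach $C\neq0$, and its charged version uses a nonminimal electromagnetic action.

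The chart excludes open sets on which $V=0$. For $s\neq0$ and $\dd r\neq0$, such solutions always have an additional symmetry. Indeed, Eqs.~\eqref{eq:I1} and \eqref{eq:I2} still give $e_1C=e_1E=0$. Hence $e_1w=-e_1U/s=0$, and $[e_1,e_2]r=-\alpha_2w$ forces $\alpha_2=0$. We can then write $\vartheta^2=\dd y$ and $\dd B=s^{-1}\eta(y)\,B\wedge\dd y$. Therefore $B=a(y)\,\dd x$ and $h=(a^2\dd x^2-\dd y^2)/s$, with $r=r(y)$. These are Kantowski--Sachs cosmologies for $s>0$. For $s<0$, they are static configurations with a purely temporal vector, of the type studied in Refs.~\cite{ElingJacobson2006,LiZhu2026}. We do not integrate this branch.

\section{Static configurations and Birkhoff's theorem}
\label{sec:static}

\subsection{Condition for an additional Killing vector}

Let the metric \eqref{eq:metric} admit, on a connected domain, a nonzero Killing vector that commutes with the rotations. This vector preserves $r$ and is therefore proportional to $\partial_y$. It also preserves $f=(Dr)^2$, and it is nonzero on a dense set. Hence $\partial_yf=0$.

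At fixed $y$, the first expression in Eq.~\eqref{eq:dy} is a product of two polynomials in $1/r$. Wherever $(E,C)\neq(0,0)$, its vanishing requires
\begin{equation}
\xi E'=0,\qquad (\kappa-2\xi)\,C'=0 .
\label{eq:birkhoff}
\end{equation}
These conditions are trivial on intervals with $E=C=0$, and so they hold everywhere by continuity.

Conversely, assume Eq.~\eqref{eq:birkhoff}. Then $\partial_yf=0$ and $V\partial_yV=U\partial_yU$, while Eq.~\eqref{eq:dZ} reduces to $\partial_rZ=-s\,\partial_yU/V^3$. The replacement $(E,C,Z)\to(-E,-C,-Z)$ leaves $g$ and $B$ unchanged, so we may suppose locally that $V+U\neq0$. The identity $\partial_y[V(V+U)]=(V+U)^2\partial_yU/V$ shows that
\begin{equation}
\dd v=Z\,\dd y+\frac{s\,\dd r}{V(V+U)}
\label{eq:v}
\end{equation}
is closed. In the coordinates $(v,r)$, the solution becomes
\begin{equation}
\dd s^2=-f(r)\,\dd v^2+2\,\dd v\,\dd r+r^2\dd\Omega^2,\qquad B=U\,\dd v+\frac{s\,\dd r}{V+U}.
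\label{eq:EF}
\end{equation}
Thus, \emph{the metric has an additional Killing vector commuting with the rotations if and only if Eq.~\eqref{eq:birkhoff} holds.} In that case it is static wherever $f>0$.

\subsection{Static black holes at arbitrary coupling}

For $\xi\neq0,\kappa/2$, a static metric forces $E$, $C$ and $M$ to be constant, so the vector inherits the symmetry. The static solutions with $V\neq0$ are then exhausted by the five constants $(M,E,C,Q,P)$ and the sign of $V$.

When $q=q_0/(1-\xi E^2)$ is finite and positive, we set
\begin{equation}
u_0=\sqrt q\,E,\qquad u_1=\sqrt q\,C,\qquad m=\frac{qM}{q_0},\qquad \dd v=\sqrt q\,\dd t+\frac{\dd r}{f}.
\label{eq:dictionary}
\end{equation}
Then $q=1+\xi(s+u_0^2)$, $B_t=u_0+u_1/r$, and
\begin{equation}
\begin{gathered}
\dd s^2=-N\,\dd t^2+\frac{q}{N}\,\dd r^2+r^2\dd\Omega^2,\\
N=qf=1-\frac{2m}{r}+\frac{(\kappa-2\xi)u_1^2}{2q_0r^2}+\frac{q}{q_0}\left(\frac{\kappa\mathcal J}{r}-\frac{\Lambda r^2}{3}\right).
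\end{gathered}
\label{eq:static}
\end{equation}
The three families of Ref.~\cite{Source} are the cases $s=b^2$, $P=\Lambda=0$ and $(\kappa-2\xi)u_1=0$. The constancy of $g_{tt}g_{rr}$, which was assumed there, is a consequence of the field equations.

The term in $u_1^2$ appears in the radial equations of that reference, where it was set to zero. Its timelike counterpart is known in aether theory \cite{BBM2012,DWW2015}. For Born--Infeld matter, the coefficient of $r^{-2}$ in $N$ at large radius is $[\kappa q(Q^2+P^2)+(\kappa-2\xi)u_1^2]/(2q_0)$. Orbital bounds on this coefficient consequently restrict a combination of electromagnetic charge and vector hair.

\subsection{Time dependent hair at \texorpdfstring{$\xi=\kappa/2$}{xi = kappa/2}}

At $\xi=\kappa/2$, Eq.~\eqref{eq:birkhoff} requires only $E'=0$, and Eq.~\eqref{eq:balance} then makes $M$ constant. The function $C(y)$ remains arbitrary. The vector is given by Eq.~\eqref{eq:EF}, with $y(v,r)$ obtained by inverting the integral of Eq.~\eqref{eq:v}. Its invariant
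\begin{equation}
H_{\mu\nu}H^{\mu\nu}=-\frac{2\,C(y)^2}{r^4}
\end{equation}
changes along the Killing flow whenever $C'\neq0$. The constant $u_1$ of Ref.~\cite{Source} can therefore be promoted to a free function without any change in the metric.

\subsection{Vacua at the minimum of a smooth potential}
\label{subsec:smooth}

If the multiplier is replaced by a potential that vanishes with its first derivative at $B_\mu B^\mu=s$, the configurations with this norm obey our equations with $\lambda=0$. Let $\Lambda=\mathcal J=0$. By Eq.~\eqref{eq:lambda}, the additional condition is
\begin{equation}
\zeta C^2VZ+(1+s\zeta)\,C'r^2=0 .
\end{equation}
For $\zeta=0$, it reduces to $C'=0$.

Suppose instead that $\zeta C\neq0$ on an interval. Then $VZ=k(y)r^2$, with $k\neq0$ and $C'\neq0$. Inserting $q_0V^2=E^2+s+2(EC-s\mu)/r+\gamma C^2/r^2$ into Eq.~\eqref{eq:dZ} gives
\begin{equation}
k\left[2(E^2+s)\,r+5(EC-s\mu)+\frac{3\gamma C^2}{r}\right]=-s\left(E'+\frac{\gamma C'}{r}\right).
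\end{equation}
The term linear in $r$ requires $E^2=-s$, so that $E'=0$ and $EC=s\mu$. Differentiating the last relation and using Eq.~\eqref{eq:mu}, we obtain $\gamma E=0$. If $\gamma=0$, then $V=0$. If $E=0$, then $s=0$, and the $1/r$ term gives $kC^2=0$. Both alternatives contradict our assumptions.

The vacuum solutions with $V\neq0$ at the minimum are thus exactly those with
\begin{equation}
C'=0,\qquad \xi(\kappa-2\xi)\,C=0,\qquad E(y)\ \text{arbitrary}.
\label{eq:smooth}
\end{equation}
For $\xi\neq0$, a constant $E$ reproduces Cases I and II of Ref.~\cite{ZhuLi2026}. Any other choice of $E$ gives a nonstatic metric, so Birkhoff's theorem also fails in that model.

\section{Dynamical horizons}
\label{sec:horizons}

We now take $s=b^2>0$, $q_0>0$ and $\Lambda=0$, as in Ref.~\cite{Source}, with $\mathcal J$ given by Eq.~\eqref{eq:J}. Since $g^{yy}=-b^2/(VZ)^2<0$, the surfaces of constant $y$ are spacelike. Using $B\to-B$, the reversal of $y$, and the sign change described above Eq.~\eqref{eq:v}, we arrange that $V>0$, $Z>0$, and $y$ increases toward the future.

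\subsection{Caustics and the horizon area}

The radial component of the vector obeys
\begin{equation}
q_0r^2V^2=(E^2+b^2)\,r^2+2\left(q_0EC-b^2M\right)r+\gamma C^2+\kappa b^2r\mathcal J .
\label{eq:V}
\end{equation}
Its divergence is $\nabla_\mu B^\mu=V\partial_r\ln(r^2VZ)$, which is unbounded near a zero of $Z$. Such a zero is a caustic of the vector and cannot be removed by a change of coordinates.

At large radius, $V$ tends to a positive constant on each integral curve. By Eq.~\eqref{eq:Z}, $Z$ tends to $-\infty$ linearly if $E'>0$, and logarithmically if $E'=0$ and $C'>0$. A solution whose integral curves extend smoothly to infinity must therefore satisfy
\begin{equation}
E'\leq0,\qquad\text{and}\qquad C'\leq0\ \text{ wherever }E'=0 .
\label{eq:monotone}
\end{equation}

Radial light rays obey $\dd r/\dd y=ZV(\pm V-U)/b^2$. A zero $r_h(y)$ of $f$ with $U>0$ is thus a future marginally trapped sphere. For a simple outer zero, $\partial_rf>0$, and Eq.~\eqref{eq:dy} gives
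\begin{equation}
r_h'=\frac{U}{q_0\,\partial_rf}\left[2\xi E'-\frac{(\kappa-2\xi)\,C'}{r_h}\right].
\label{eq:area}
\end{equation}
Suppose that the asymptotic amplitude $E$ is constant and that Eq.~\eqref{eq:monotone} holds. The horizon area then cannot decrease for $\xi<\kappa/2$ and cannot increase for $\xi>\kappa/2$. The coupling singled out in Ref.~\cite{Source} is the value at which this area law changes sign.

\subsection{Smooth transitions between static geometries}

The one form $\xi C\,\dd E+(\xi-\kappa/2)E\,\dd C$ in Eq.~\eqref{eq:balance} has exterior derivative $-(\kappa/2)\,\dd E\wedge\dd C$. The change of mass therefore depends on the path followed in the $(E,C)$ plane. We now exploit this dependence while avoiding caustics.

Consider an initial static solution with
\begin{equation}
E_->0,\qquad C_->0,\qquad \xi E_-^2<1,\qquad q_0E_-C_->b^2M_- .
\label{eq:initial}
\end{equation}
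By Eq.~\eqref{eq:dictionary}, the last inequality is $u_0u_1>b^2m$. This is the strict form of the condition used in Ref.~\cite{Source} to keep the vector real at all radii. It is convenient to introduce $\nu=M+(\kappa/2-\xi)EC$, for which
\begin{equation}
\nu'=\frac\kappa2\,CE',\qquad q_0EC-b^2M=\gamma EC-b^2\nu .
\label{eq:nu}
\end{equation}

Prescribe any $M_+<M_-$. Choose $E_+\in(0,E_-)$ so close to $E_-$ that
\begin{equation}
\gamma E_+C_->b^2\nu_-,\qquad \Delta\equiv M_--M_+-\xi C_-(E_--E_+)>0 .
\end{equation}
Next, choose a smooth function $c(E)\geq C_-$ on $[E_+,E_-]$ such that
\begin{equation}
c(E_\pm)=C_-,\qquad \frac\kappa2\int_{E_+}^{E_-}\left[c(E)-C_-\right]\dd E=\Delta .
\end{equation}
Let $E(y)$ be smooth, equal to $E_-$ for $y\leq y_-$ and to $E_+$ for $y\geq y_+$, with $E'<0$ in between. Set $C(y)=c(E(y))$. Integrating Eq.~\eqref{eq:nu} shows that the final value of $M$ is $M_--\xi C_-(E_--E_+)-\Delta=M_+$.

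It remains to prove that $V$ and $Z$ do not vanish. Along the path, $\nu\leq\nu_-$ and $EC\geq E_+C_-$. The coefficient of $r$ in Eq.~\eqref{eq:V} is therefore positive, and
\begin{equation}
V^2\geq\frac{\gamma C_-^2}{q_0r^2}\qquad\text{for all }y\text{ and all }r>0 .
\label{eq:Vbound}
\end{equation}
This bound allows us to take $r_0=0$ and $Z_0=1$ in Eq.~\eqref{eq:Z}:
\begin{equation}
Z=1+\frac{b^2|E'|}{q_0}\int_0^r\left(1+\frac\gamma x\frac{\dd c}{\dd E}\right)\frac{\dd x}{V^3}.
\end{equation}
The integral and its $y$ derivatives converge at the origin, because $x^2V^2$ is bounded below and its $y$ derivatives are polynomials in $x$. Let $r_*=\gamma\max|\dd c/\dd E|$. The integrand is nonnegative for $x\geq r_*$. For smaller $x$, Eq.~\eqref{eq:Vbound} bounds it below by $-r_*x^2(q_0/\gamma)^{3/2}C_-^{-3}$. Consequently,
\begin{equation}
Z\geq1-\frac{b^2\sqrt{q_0}\;r_*^4}{3\gamma^{3/2}C_-^3}\,\max|E'| .
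\end{equation}
Stretching the interval $[y_-,y_+]$ makes $\max|E'|$ as small as needed to ensure $Z\geq1/2$. It does not affect $c(E)$ or the final state.

We have proved the following statement. \emph{For every static solution satisfying Eq.~\eqref{eq:initial} and every $M_+<M_-$, there is an exact solution, smooth for all $y$ and all $r>0$, that coincides with it for $y\leq y_-$ and is static with mass parameter $M_+$ for $y\geq y_+$.} The final values of $Q$, $P$ and $C$ equal the initial ones. The change in $E$, and hence in the conical parameter $q$, can be made arbitrarily small.

\subsection{Loss of the horizon and of uniqueness}

Let $\xi\leq\kappa/2$ and $Q^2+P^2>0$. In the final region,
\begin{equation}
q_0rf\geq\min\left(1,\,1-\xi E_-^2\right)r+\kappa\mathcal J(r)-2M_+ .
\end{equation}
Since $\mathcal J$ is positive and decreasing, the sum of the first two terms has a positive infimum. For sufficiently small $M_+>0$, the function $rf$ is thus bounded below by a positive constant. The final geometry has no horizon, and its Kretschmann scalar, which is at least $4(1-f)^2/r^4$, diverges at $r=0$.

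In this region $Z=1$ and $V>U>0$. Outgoing light rays satisfy $\dd r/\dd y=Vf/(V+U)\geq f/2$, and $1/f$ is integrable at the origin. Such rays therefore leave the singularity at finite $y$ and reach infinity, so the singularity is naked. The explicit black hole of Ref.~\cite{Source}, with $\kappa=b=m=1$, $\xi=1/2$, $u_0=0.3$, $u_1=4$, $Q=0.6$ and $\beta=0.8$, satisfies Eq.~\eqref{eq:initial}. It is the past of an exact solution of this kind, with no matter added to the action.

The construction also has a causal consequence. The evolving and static solutions agree to all orders on the spacelike surface $y=y_-$ and differ immediately to its future. This is possible because the amplitudes are transported along the spacelike integral curves of $B^\mu$, which makes that surface characteristic. It is the nonlinear counterpart of the flat space mode with $B^\mu k_\mu=0$ discussed in Ref.~\cite{Bailey2026}.

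For the purely radial black holes, $E=C=0$, the characteristic surfaces are the slices of constant Killing time. Keep $C=0$, let $E$ start to decrease at an arbitrary time, and take $Z_0=1$ with $r_0$ outside the horizon. Then $\Phi$ is unchanged, $q_0V^2=E^2+b^2\Phi>0$, and $Z\geq1$ for $r\geq r_0$. Hence the entire static past of this exterior region does not determine its future. By Eq.~\eqref{eq:smooth}, the same conclusion applies to the solution of Casana et al.\ with a smooth potential.

\section{Conclusion}

We obtained the general spherically symmetric solution of bumblebee gravity with a Lagrange multiplier and minimally coupled nonlinear electrodynamics, in the sector $B^\mu\partial_\mu r\neq0$. A frame adapted to the vector reduced the equations to three quantities conserved along its flow, one relation among them, and one quadrature. The constants $u_0$ and $u_1$ of the known Born--Infeld black holes became free functions, and the restrictions on the metric, the norm and the coupling $\xi=\kappa/2$ were removed.

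The metric was found to be static precisely when $\xi E'=(\kappa-2\xi)C'=0$. This condition gave a family with five parameters at generic coupling and time dependent hair on a static geometry at $\xi=\kappa/2$. For a spacelike norm, we constructed smooth transitions that lower the mass by any amount and, for $\xi\leq\kappa/2$, expose the central singularity. This behavior is consistent with the absence of a lower bound on the energy of many bumblebee models in flat space \cite{Bluhm2008,Bailey2026}.

The degenerate coupling $1+\xi s=0$ and the branch $B^\mu\partial_\mu r\equiv0$ were not integrated. The transitions that remove a horizon start from an existing black hole and involve a finite change of the vector. They therefore do not establish a linear instability or the formation of naked singularities from regular initial data. These two questions, and the behavior of nonspherical perturbations, remain to be studied.

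\end{document}
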